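# A one-formula proof of Tymoczko's paving theorem for Hessenberg varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tymoczko proved that every type A Hessenberg variety is paved by affine spaces, namely its intersections with suitable Schubert cells. She also determined which intersections are nonempty and found their dimensions. We prove the full theorem, for an arbitrary operator, in about a page. We use the entries of the inverse of the usual echelon matrix as coordinates, and read everything off one matrix product. The proof gives more: each Schubert cell has one system of polynomial coordinates in which every Hessenberg variety of the operator is empty or a coordinate subspace.

## 1. The theorem

Let $X$ be a linear operator on $\mathbb C^n$. Let $h:\{1,\dots,n\}\to\{1,\dots,n\}$ be nondecreasing, with $h(p)\ge p$ for all $p$. The *Hessenberg variety* is the closed subvariety

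$$\mathcal H(X,h)=\{V_1\subset\dots\subset V_n=\mathbb C^n:\ \dim V_p=p,\ \ XV_p\subseteq V_{h(p)}\text{ for all }p\}$$

of the flag variety. A *paving* of a variety is a finite ordered partition whose initial unions are closed.

### The basis

Number a Jordan basis as in [T]. For each eigenvalue, draw the Young diagram whose rows are the Jordan chains, with the eigenvectors in the left column. Stack these diagrams vertically. Number the boxes $1,\dots,n$ one diagram at a time, starting with the lowest. Within a diagram, take the columns from left to right, and number each column from bottom to top. For example, a single eigenvalue with Jordan blocks of sizes $3,2,1$ gives

$$\begin{matrix}3&5&6\\2&4&\\1&&\end{matrix}$$

Let $c_j$ be the eigenvalue of box $j$. Let $\ell(j)$ be its left neighbour, with $\ell(j)=0$ if there is none. Putting $e_0=0$, we have

$$Xe_j=c_je_j+e_{\ell(j)}.$$

We use only three properties of this numbering.

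- **(A)** If $i<b<j$ and $c_i=c_j$, then $c_b=c_i$.
- **(B)** We have $\ell(j)<j$. If $\ell(j)\neq0$, then $c_{\ell(j)}=c_j$.
- **(C)** If $b<j$ and $c_b=c_j$, then $\ell(b)=0$ or $\ell(b)<\ell(j)$.

Properties (A) and (B) are clear. Property (C) holds because the first column is numbered first, and moving two boxes one step to the left preserves their order. Every matrix that is "in highest form and in permuted Jordan form" in the terminology of [T] has this shape.

If $k=\ell(j)\ne0$, we write $j=r(k)$ for the right neighbour of $k$. It is unique by (B) and (C).

### The cells

Let $U$ be the group of upper triangular matrices with ones on the diagonal. For $w\in S_n$, put

$$\operatorname{Inv}(w)=\{(i,k): i<k,\ w(i)>w(k)\}.$$

Let $U_w$ consist of the matrices in $U$ whose off-diagonal entries vanish outside $\operatorname{Inv}(w)$. It is a subgroup, because $\operatorname{Inv}(w)$ is a transitive relation. For $u\in U_w$, define a flag $V(u)$ by

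$$V_p=\operatorname{span}\{ue_k: w(k)\le p\}.$$

The Bruhat decomposition [H, §28] says that $u\mapsto V(u)$ is an isomorphism from $U_w$ onto a *Schubert cell* $C_w$. These cells, listed by increasing dimension, pave the flag variety. This fact and the Jordan normal form are the only results the proof quotes. Both are already needed to state the theorem.

Call $w$ *admissible* for $h$ if $w(k)\le h(w(r(k)))$ whenever $r(k)$ exists. Let $D(w,h)$ be the set of $(i,k)\in\operatorname{Inv}(w)$ that satisfy one of the following:

- $c_i\ne c_k$ and $w(i)\le h(w(k))$;
- $c_i=c_k$, $r(k)$ exists, and $w(i)\le h(w(r(k)))$;
- $c_i=c_k$ and $r(k)$ does not exist.

**Theorem 1** (Tymoczko [T, Theorem 6.1]). *The intersection $C_w\cap\mathcal H(X,h)$ is nonempty if and only if $w$ is admissible for $h$. In that case it is isomorphic to $\mathbb C^{|D(w,h)|}$. The nonempty intersections pave $\mathcal H(X,h)$.*

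In the notation of [T], where $X=S+N$, we have $c_i=S_{ii}$. The entry $N_{kj}$ is a pivot exactly when $j=r(k)$, and admissibility is the condition $N\in wHw^{-1}$. The statement in [T] asserts a homeomorphism; we obtain an isomorphism of varieties.

We prove Theorem 1 together with the following refinement.

**Theorem 2.** *There are polynomial functions $t_{ik}$ on $U$, for $i<k$, that depend only on $X$ and have the following properties for every $w$.*

1. *The $t_{ik}$ with $(i,k)\in\operatorname{Inv}(w)$ define an isomorphism from $U_w\cong C_w$ to $\mathbb C^{\operatorname{Inv}(w)}$.*
2. *For every $h$ for which $w$ is admissible, $C_w\cap\mathcal H(X,h)$ is the coordinate subspace*
$$t_{ik}=0\quad\text{for all }(i,k)\in\operatorname{Inv}(w)\setminus D(w,h).$$

## 2. Earlier proofs, and what is new

Before [T], affine pavings were known for Springer fibres [S] and for regular semisimple $X$ [DPS]. I know of two earlier proofs for arbitrary $X$ and $h$.

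- **Tymoczko** [T, §§3–6] factors $U$ into row subgroups. She introduces the class of matrices in highest form, and shows that conjugation by $U$ preserves this class and its pivots. She then proves two rank lemmas for affine systems, one for nilpotent operators and one in general. Finally she builds each cell as a tower of affine bundles and trivializes them.
- **Precup** [P] gives a Lie-theoretic proof, which also covers many cases in other types. She determines the orbit $U\cdot X$ using the Jacobson–Morozov theorem and deduces that the cells are smooth. She then applies $\mathbb C^*$-actions and a theorem of Bass and Haboush.

There are also later proofs for nilpotent operators.

- **Fresse** [F] and **Ji and Precup** [JP] treat variants of Springer fibres. For $h(p)<p$, Ji and Precup construct coordinates on the cells of the Springer fibre in which these varieties are coordinate subspaces.
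- **Cummings, Da Silva, Harada and Rajchgot** [CDHR], extending work of Da Silva and Harada, treat regular nilpotent $X$. They show that the equations of a cell form a triangular Gröbner basis.
- **Iwasaki and Sabando-Alvarez** [IS] derive a recursive formula for the equations, for any $X$, by lowering $h$ one step at a time. For nilpotent $X$ they order the equations so that each eliminates a variable. With a further argument for nonemptiness, this reproves the nilpotent case of Theorem 1.

I keep two ideas of [T]: the numbering of the basis, and working from the bottom row upwards. The idea of solving a triangular system appears in [CDHR] and [IS]. No result of these papers is used.

The new step is to take the entries of $g=u^{-1}$ as coordinates. In the usual coordinates, row $i$ of $u^{-1}Xu$ is an affine function of row $i$ of $u$. Its coefficients come from a varying conjugate of $X$, and controlling that conjugate is the purpose of the highest-form theory and the rank lemmas in [T]. In the new coordinates, row $i$ of $g$ multiplies the fixed matrix $X-c_i$, which has at most two nonzero entries in each column.

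The result is the closed formula (2) below, which involves neither $w$ nor $h$. It gives nonemptiness, affineness and the dimension together, for all eigenvalues at once. The proof needs no row subgroups, rank computations, fibre bundles, torus actions or recursion on $h$, and it has no separate nilpotent case. To my knowledge, Theorem 2 is also new in this generality.

## 3. The proof

For $u\in U$, write

$$g=u^{-1},\qquad Y=gXu,$$

and set $g_{i0}=0$. Then $Y$ is upper triangular. It is the matrix of $X$ in the basis $ue_1,\dots,ue_n$.

### Step 1. The equations

Let $u\in U_w$. Since $h$ is nondecreasing, $V(u)$ lies in $\mathcal H(X,h)$ if and only if $Xue_j\in V_{h(w(j))}$ for all $j$. That is,

$$Y_{ij}=0\quad\text{whenever}\quad w(i)>h(w(j)).\tag{1}$$

Only pairs with $i<j$ matter. Indeed, $Y_{ij}=0$ for $i>j$, and $i=j$ is excluded because $h(p)\ge p$.

### Step 2. The formula

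Let $u\in U$ and $i<j$. Subtracting the scalar $c_i$ from $X$ does not change the off-diagonal entry $Y_{ij}$. The $(i,b)$ entry of $g(X-c_i)$ is $(c_b-c_i)g_{ib}+g_{i,\ell(b)}$, which vanishes for $b\le i$. Multiplying by $u$ gives

$$\boxed{\,Y_{ij}=\sum_{b=i+1}^{j}\Big((c_b-c_i)\,g_{ib}+g_{i,\ell(b)}\Big)\,u_{bj}.\,}\tag{2}$$

Here $u_{jj}=1$. Each $u_{bj}$ in the sum is a polynomial in the entries of $g$ below row $i$, because a lower right square corner of $u$ is the inverse of the same corner of $g$.

Order the variables $g_{ik}$, for $i<k$, by rows from bottom to top, and from left to right within a row. In an expression $a\,g_{ik}+\cdots$, the dots denote a polynomial in the variables that precede $g_{ik}$.

**Lemma.** *Let $i<j$.*

- **(a)** *If $c_i\ne c_j$, then $Y_{ij}=(c_j-c_i)\,g_{ij}+\cdots$.*
- **(b)** *If $c_i=c_j$ and $\ell(j)>i$, then $Y_{ij}=g_{i,\ell(j)}+\cdots$.*
- **(c)** *If $c_i=c_j$ and $\ell(j)\le i$, then $Y_{ij}$ is constant. It equals $1$ if $\ell(j)=i$, and $0$ otherwise.*

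*Proof.* Apart from the term $(c_j-c_i)g_{ij}$, formula (2) involves row $i$ of $g$ only in columns to the left of $j$. This proves (a).

If $c_i=c_j$, then by (A) the formula becomes

$$Y_{ij}=g_{i,\ell(j)}+\sum_{i<b<j}g_{i,\ell(b)}\,u_{bj}.$$

By (C), each $\ell(b)$ in this sum is $0$ or less than $\ell(j)$. This proves (b). If $\ell(j)\le i$, then each such $\ell(b)$ is less than $i$, so the sum vanishes. This proves (c). ∎

### Step 3. The coordinates

For $i<k$, define

$$t_{ik}=\begin{cases}Y_{ik}&\text{if }c_i\ne c_k,\\ Y_{i,r(k)}&\text{if }c_i=c_k\text{ and }r(k)\text{ exists},\\ g_{ik}&\text{otherwise.}\end{cases}$$

By (a) and (b), we have $t_{ik}=a_{ik}\,g_{ik}+\cdots$, where $a_{ik}$ is a nonzero constant.

Since $U_w$ is a group, inversion is an automorphism of the variety $U_w$. Hence the $g_{ik}$ with $(i,k)\in\operatorname{Inv}(w)$ are coordinates on $U_w$, and the other $g_{ik}$ with $i<k$ vanish there.

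Now prescribe arbitrary values of the $t_{ik}$ for $(i,k)\in\operatorname{Inv}(w)$. We can solve for the corresponding $g_{ik}$ one at a time, in order. The solution is unique and is polynomial in the prescribed values. This proves part 1 of Theorem 2.

### Step 4. Reading off the theorem

Sort the equations (1) by the three cases of the Lemma.

An equation of type (c) reads $0=0$ or $1=0$. The equation $1=0$ occurs exactly when $w(i)>h(w(r(i)))$ for some $i$, that is, when $w$ is not admissible. In that case the intersection is empty.

Suppose that $w$ is admissible. Each remaining equation reads $t_{ik}=0$, where $k=j$ in type (a) and $k=\ell(j)$ in type (b). In both types $i<k$ and

$$w(i)>h(w(j))\ge w(k).$$

The second inequality follows from $h(p)\ge p$ in type (a), and from admissibility in type (b). So $(i,k)$ is an inversion, and $t_{ik}$ is one of our coordinates. The first inequality says that $(i,k)\notin D(w,h)$.

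Conversely, every $(i,k)\in\operatorname{Inv}(w)\setminus D(w,h)$ arises in this way: take $j=k$ if $c_i\ne c_k$, and $j=r(k)$ otherwise. This proves part 2 of Theorem 2. In particular, the intersection is nonempty and isomorphic to $\mathbb C^{|D(w,h)|}$.

Finally, intersecting the paving by Schubert cells with the closed subvariety $\mathcal H(X,h)$ gives a paving of $\mathcal H(X,h)$. Theorems 1 and 2 are proved. ∎

## 4. An example

Let $X$ have one Jordan block of size 3 with eigenvalue $0$, and one of size 1 with eigenvalue $1$. Then $c=(0,0,0,1)$ and $\ell=(0,1,2,0)$. Formula (2) gives

$$Y=\begin{pmatrix}0&1&g_{12}-g_{23}&g_{14}-g_{24}+(g_{23}-g_{12})g_{34}\\0&0&1&g_{24}-g_{34}\\0&0&0&g_{34}\\0&0&0&1\end{pmatrix}=\begin{pmatrix}0&1&t_{12}&t_{14}\\0&0&1&t_{24}\\0&0&0&t_{34}\\0&0&0&1\end{pmatrix}.$$

The other two coordinates are $t_{13}=g_{13}$ and $t_{23}=g_{23}$.

Take $w(i)=5-i$. For $h=(2,3,4,4)$, the equations (1) are $t_{12}=t_{14}=t_{24}=0$, so the cell is $\mathbb C^3$. For $h=(1,2,3,4)$, they include $Y_{12}=0$, so the cell is empty.

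## 5. Consequences

**The tableau form** [T, Theorems 1.1 and 7.1]. Write $w(j)$ in box $j$. This identifies permutations with fillings of the diagrams by $1,\dots,n$. Admissibility says that $x\le h(y)$ whenever the entry $x$ is immediately to the left of the entry $y$. The set $D(w,h)$ corresponds to the pairs of entries $x>y$ of the following two kinds.

- The entries lie in the same diagram, with $x$ either in a column to the left of $y$ or below $y$ in the same column. If $y$ has a right neighbour $z$, then $x\le h(z)$.
- The entry $x$ lies in a lower diagram than $y$, and $x\le h(y)$.

This is exactly Tymoczko's rule. The nilpotent case is the case of a single diagram.

**Cohomology** [T, Corollaries 6.2 and 6.5]. The variety $\mathcal H(X,h)$ is compact, and all its cells have even real dimension. Add the cells one at a time and use the long exact sequence for cohomology with compact supports. This shows that the odd cohomology vanishes. It also shows that $H^{2d}(\mathcal H(X,h);\mathbb Z)$ is free, of rank the number of admissible $w$ with $|D(w,h)|=d$. If $X$ is diagonalizable, then every $w$ is admissible, so the Euler characteristic is $n!$.

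The same proof gives three further statements.

1. **Other fields and scheme structure.** The proof divides only by differences of distinct eigenvalues. It therefore works over any field that contains the eigenvalues of $X$. For admissible $w$, the nonzero equations (1) are themselves coordinates, so the scheme they define is reduced.

2. **Nilpotent $X$ without the condition $h(p)\ge p$.** This condition was used only for the diagonal entries of $Y$ and for equations of type (a). If $X$ is nilpotent, the diagonal of $Y$ is zero and type (a) does not occur. Both theorems then hold for every nondecreasing $h:\{1,\dots,n\}\to\{0,\dots,n\}$, with $V_0=0$. This includes the paving theorem of [JP].

3. **Partial flags.** The proof never uses that $w$ is injective. For a surjection $w:\{1,\dots,n\}\to\{1,\dots,m\}$, the map $u\mapsto V(u)$ is the standard parametrization of a Schubert cell of $m$-step flags. Both theorems therefore hold for partial flags, with $h$ a Hessenberg function on $\{1,\dots,m\}$.

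## References

[CDHR] M. Cummings, S. Da Silva, M. Harada and J. Rajchgot, *Gröbner geometry for regular nilpotent Hessenberg Schubert cells*, arXiv:2305.19335.

[DPS] F. De Mari, C. Procesi and M. A. Shayman, *Hessenberg varieties*, Trans. Amer. Math. Soc. 332 (1992), 529–534.

[F] L. Fresse, *Existence of affine pavings for varieties of partial flags associated to nilpotent elements*, arXiv:1305.3355.

[H] J. E. Humphreys, *Linear Algebraic Groups*, Graduate Texts in Mathematics 21, Springer, 1975.

[IS] H. Iwasaki and C. Sabando-Alvarez, *Recursive formula for the equations of Hessenberg varieties*, arXiv:2607.12261.

[JP] C. Ji and M. Precup, *Hessenberg varieties associated to ad-nilpotent ideals*, arXiv:1908.09821.

[P] M. Precup, *Affine pavings of Hessenberg varieties for semisimple groups*, Selecta Math. (N.S.) 19 (2013), 903–922; arXiv:1205.3976.

[S] N. Spaltenstein, *The fixed point set of a unipotent transformation on the flag manifold*, Indag. Math. 38 (1976), 452–456.

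[T] J. S. Tymoczko, *Linear conditions imposed on flag varieties*, Amer. J. Math. 128 (2006), 1587–1604; arXiv:math/0406541.
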